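\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osc}{\mathfrak{osc}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\W}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ro}{\mathsf{P}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
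\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Conformally Einstein bi-invariant metrics]{Conformally Einstein bi-invariant metrics and two-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francis-Staite and Leistner determined the conformally Einstein metric Lie algebras among the simple ones and among the indecomposable ones of index at most two, and showed that none is a double extension by a simple Lie algebra of dimension greater than three. We deduce these results from a single criterion with a short elementary proof. A metric Lie algebra of dimension $n\ge 3$ is conformally Einstein if and only if, modulo complex multiples of the metric, its Killing form is $2(n-2)$ times the trace form of a representation in $\fsl_2\CC$. The real part of the character of this representation provides the rescaling. The criterion holds in every signature and also decides the case of double extensions by $\fsl_2\RR$ and $\so(3)$, which had been left open.
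\end{abstract}

\subjclass[2010]{Primary: 53C50, 53C35, 53A30; Secondary: 22E60}
\keywords{Bi-invariant metrics, conformally Einstein metrics, metric Lie algebras, oscillator algebras}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

This paper is about the question of when a bi-invariant metric on a Lie group can be rescaled locally to an Einstein metric. By a \emph{metric Lie algebra} we mean a real Lie algebra $\fg$ with a non-degenerate $\ad$-invariant symmetric bilinear form $\la.,.\ra$. The form defines a bi-invariant metric $\g$ on the simply connected group $G$ of $\fg$, and $\fg$ is called \emph{conformally Einstein} if $\g$ is conformal to an Einstein metric near each point of $G$. Other curvature properties of $\g$ are attributed to $\fg$ in the same way. We call $\fg$ \emph{indecomposable} if it has no non-degenerate ideals other than $\{0\}$ and $\fg$, and we call a subspace \emph{null} if $\la.,.\ra$ vanishes identically on it. Throughout, $K$ is the Killing form of $\fg$ and $n=\dim\fg\ge 3$.

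Nonsimple indecomposable metric Lie algebras arise from the \emph{double extensions} of Medina and Revoy \cite{MR}. About a double extension $\fg=\fs^*\oplus\fh\oplus\fs$ of a metric Lie algebra $\fh$ by a Lie algebra $\fs$, our proofs use only that $\fs^*$ is a null ideal and that $\fg/(\fs^*)^\perp\simeq\fs$. The basic examples are the \emph{oscillator algebras}
\[
\osc_\Phi(t,s)=\RR Z\oplus\RR^{t,s}\oplus\RR S,\qquad \Phi\in\so(t,s),
\]
where $\Phi$ need not be invertible. Here $Z$ and $S$ are null and orthogonal to $\RR^{t,s}$, $\la Z,S\ra=1$, the vector $Z$ is central, and
\begin{equation}\label{osc}
[S,X]=\Phi X,\qquad [X,Y]=\la\Phi X,Y\ra Z,\qquad\text{for }X,Y\in\RR^{t,s}.
\end{equation}
Our aim is a simple proof of the following theorem, which collects the main results of \cite{FL}, namely Theorems 1.3--1.6 there.

\begin{theorem}[Francis-Staite \& Leistner \cite{FL}]\label{FLtheo}
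Let $\fg$ be a metric Lie algebra.
\begin{enumerate}
\item Let $\fg$ be simple. If $\fg^\CC$ is simple, the metric is a multiple of $K$ and is Einstein. Otherwise $\fg$ is a complex simple Lie algebra, with complex Killing form $K_c$, and its invariant metrics are the nonzero real linear combinations of $\re K_c$ and $\im K_c$, all of neutral signature. Among these,
\begin{enumerate}
\item the Bach flat ones are the multiples of $\re K_c$ and the multiples of $\im K_c$;
\item the conformally Einstein ones are the multiples of $\re K_c$, which are Einstein, and, for $\fg=\fsl_2\CC$ only, the multiples of $\im K_c$, which are conformally flat.
\end{enumerate}
\item If $\fg$ is conformally Einstein and a double extension by a simple Lie algebra $\fs$, then $\fs$ is $\fsl_2\RR$ or $\so(3)$.
\item If $\fg$ is an oscillator algebra, or is indecomposable and Lorentzian, or is indecomposable of dimension $4$, then it is conformally Einstein.
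\item If $\fg$ is conformally Einstein and indecomposable of signature $(2,n-2)$, $n\ge4$, then it is an oscillator algebra $\osc_\Phi(1,n-3)$.
\end{enumerate}
\end{theorem}

The only proof we know of is the one in \cite{FL}, which builds on the thesis \cite{thesis}. It evaluates the obstructions of Gover and Nurowski \cite{GN} separately for each class of algebras. For (2) it uses the Karpelevich--Mostow theorem and an analysis of the ideals of a double extension. For (3) and (4) it uses the classifications in index one and two \cite{Medina,BK}, normal forms for derivations, and the components of the Weyl tensor of iterated double extensions. We replace all of this by one criterion, which is proved in Sections~\ref{cesec} and~\ref{critsec}.

\begin{theorem}\label{crit}
A metric Lie algebra $\fg$ is conformally Einstein if and only if there are a homomorphism of real Lie algebras $\pi:\fg\to\fsl_2\CC$ and a number $\kappa\in\CC$ such that
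\begin{equation}\label{criteq}
K(X,Y)=2(n-2)\tr\big(\pi(X)\pi(Y)\big)+\kappa\la X,Y\ra\qquad\text{for all }X,Y\in\fg.
\end{equation}
If $\Pi:G\to\mathbf{SL}_2\CC$ integrates $\pi$, then $(\re\tr\Pi)^{-2}\g$ is Einstein wherever it is defined.
\end{theorem}

The idea is to differentiate the first obstruction once more and then to use the Schouten tensor, shifted by a suitable multiple of the metric, as a \emph{metric} on a quotient of $\fg^\CC$. This metric has constant curvature $1$, so the quotient is $\{0\}$, $\CC$ or $\fsl_2\CC$.

Part (1) of Theorem~\ref{FLtheo} is deduced in Section~\ref{simplesec}. In Section~\ref{desec} we specialise the criterion as follows.

\begin{theorem}\label{nulltheo}
Let $\fg$ be a metric Lie algebra with a nonzero null ideal, and let $\fr$ be its solvable radical.
\begin{enumerate}
\item If $\fg$ is solvable, it is conformally Einstein if and only if $K$ has rank at most one.
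\item If $\fg$ is not solvable, it is conformally Einstein if and only if $\fg/\fr$ is $\fsl_2\RR$ or $\so(3)$ and $K$ is the pull-back of $\frac{n-2}{2}K_{\fg/\fr}$.
\end{enumerate}
\end{theorem}

This contains part (2) of Theorem~\ref{FLtheo} and decides the cases $\fs=\fsl_2\RR$ and $\fs=\so(3)$ that were left open in \cite{FL}. Parts (3) and (4) follow in Section~\ref{oscsec}, without any classification. Theorem~\ref{nulltheo} applies to all nonsimple indecomposable algebras (Lemma~\ref{KOlem}), so we obtain an explicit answer for indecomposable algebras in every signature. Apart from the standard curvature formulae, the proofs use only textbook Lie theory.

Several ingredients are known. The linear equation \eqref{pde} and its first integrability condition can be found in \cite{BEG,GN}. The Weyl nullity ideal, and the quadratic equation that Bach flatness imposes on the Ricci tensor, are from \cite{FL}. The corresponding alternatives for the Ricci tensor also occur in Honda's classification of conformally flat metrics whose curvature commutes with the Ricci tensor \cite{Honda}. Einstein rescalings that are pulled back from a space of lower dimension are familiar for products \cite{GL,KR} and for plane waves \cite{Leistner}, and the latter cover the Lorentzian oscillator algebras. Finally, the use of a null ideal $\fri$ with abelian $\fri^\perp/\fri$ is due to B\'erard Bergery and to Kath and Olbrich, see \cite{KO}. We prove what we need from these sources.

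\section{The conformal Einstein equation}\label{cesec}

Let $(M,\g=\la.,.\ra)$ be a semi-Riemannian manifold of dimension $n\ge3$, with curvature $\R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and Ricci tensor $\Ric(Y,Z)=\tr(X\mapsto\R(X,Y)Z)$. We identify symmetric bilinear forms with self-adjoint endomorphisms, and scalars with multiples of the identity. The \emph{Schouten tensor} $\ro$ and the \emph{Weyl tensor} $\W$ are determined by
\begin{equation}\label{schouten}
\Ric=(n-2)\ro+\J,\qquad \J=\tr\ro,
\end{equation}
and
\begin{equation}\label{weyl}
\begin{split}
\R(X,Y)Z=\W(X,Y)Z&+\la Y,Z\ra\ro X+\la\ro Y,Z\ra X\\
&-\la X,Z\ra\ro Y-\la\ro X,Z\ra Y.
\end{split}
\end{equation}
The Weyl tensor is trace-free and has the symmetries of $\R$.

For a function $\sigma$ without zeros, the Schouten tensor of $\sigma^{-2}\g$ is the bilinear form $\ro+\sigma^{-1}\nabla^2\sigma-\frac12\sigma^{-2}\la d\sigma,d\sigma\ra\g$. Hence $\sigma^{-2}\g$ is Einstein if and only if
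\begin{equation}\label{pde}
\nabla^2\sigma+\sigma\ro=\mu\g\qquad\text{for some function }\mu.
\end{equation}

\begin{lemma}\label{intlem}
Assume that $\nabla\R=0$, and let $V$ be the gradient of a solution $\sigma$ of \eqref{pde}. Then, for all tangent vectors $X$ and $Y$,
\[
\W(X,Y)V=0\qquad\text{and}\qquad \W(X,Y)\circ(\sigma\ro-\mu)=0.
\]
\end{lemma}

\begin{proof}
Equation \eqref{pde} reads $\nabla_YV=\mu Y-\sigma\ro Y$. As $\ro$ is parallel, this gives
\[
\R(X,Y)V=d\mu(X)Y-d\mu(Y)X-\la X,V\ra\ro Y+\la Y,V\ra\ro X.
\]
By \eqref{weyl}, therefore, $\W(X,Y)V=\alpha(X)Y-\alpha(Y)X$ with $\alpha=d\mu+\la\ro V,.\ra$. The trace over $X$ yields $(1-n)\alpha=0$, which proves the first equation. As $\W$ is parallel, the second equation is the covariant derivative of the first.
\end{proof}

\section{Bi-invariant metrics and representations in \texorpdfstring{$\fsl_2\CC$}{sl(2,C)}}

For left-invariant vector fields $X,Y\in\fg$ on $G$ one has
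\[
\nabla_XY=\tfrac12[X,Y],\qquad \R(X,Y)=-\tfrac14\ad_{[X,Y]},\qquad \Ric=-\tfrac14K.
\]
The tensors $\R$, $\ro$ and $\W$ are $\ad$-invariant and hence parallel. In particular, $\ro$ commutes with every $\ad_X$ and every $\R(X,Y)$, and
\[
\fn=\{X\in\fg\mid\W(X,.)=0\}=\{X\in\fg\mid\W(.,.)X=0\}
\]
is an ideal, the \emph{Weyl nullity ideal} of \cite{FL}.

\subsection{The criterion}\label{critsec}

\begin{lemma}\label{keylem}
Let $\fg$ be conformally Einstein but not Einstein. Then $\fn\ne\{0\}$, and there is a $\lambda\in\CC$ such that
\[
\ro^2=\lambda^2\qquad\text{and}\qquad\W(X,Y)\circ(\ro-\lambda)=0\quad\text{for all }X,Y\in\fg.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ solve \eqref{pde} near the identity $e\in G$, with $\sigma(e)=1$. Since $\fg$ is not Einstein, the gradient of $\sigma$ is nonzero at some point. By Lemma~\ref{intlem} and left translation, there is a nonzero $X\in\fn$.

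The map $\R(X,Y)$ is skew and commutes with the self-adjoint map $\ro$, so $\la\R(X,Y)Z,\ro Z\ra=0$. When we insert \eqref{weyl}, two terms cancel and we are left with
\[
\la Y,Z\ra\la X,\ro^2Z\ra=\la X,Z\ra\la Y,\ro^2Z\ra\qquad\text{for all }Y,Z\in\fg.
\]
Thus every $Z$ outside the hyperplane $X^\perp$ is an eigenvector of $\ro^2$, and so $\ro^2=c$ for some $c\in\RR$.

If $\W=0$, let $\lambda$ be a square root of $c$. Otherwise let $\lambda=\mu(e)$. Then $\W(.,.)\circ\ro=\lambda\W$ by Lemma~\ref{intlem}, and using this twice gives $c=\lambda^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{crit}}]
Write $\tau(X,Y)=\tr(\pi(X)\pi(Y))$. By \eqref{schouten} and $\Ric=-\frac14K$, equation \eqref{criteq} holds for some $\kappa$ if and only if
\begin{equation}\label{crit2}
\ro-\lambda\g=-\tfrac12\tau\qquad\text{for some }\lambda\in\CC.
\end{equation}

Assume \eqref{crit2} and put $\chi=\tr\Pi$. For $X\in\fg$ we have $\nabla_XX=0$, and $\pi(X)^2=\frac12\tau(X,X)$ because $\pi(X)$ is a trace-free $2\times2$ matrix. Hence, at $a\in G$,
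\[
\nabla^2\chi(X,X)=X(X\chi)=\tr\big(\Pi(a)\pi(X)^2\big)=\tfrac12\tau(X,X)\,\chi.
\]
So $\nabla^2\chi+\chi\ro=\lambda\chi\g$, and $\sigma=\re\chi$ solves \eqref{pde} with $\sigma(e)=2$. As $G$ is homogeneous, $\fg$ is conformally Einstein.

Conversely, let $\fg$ be conformally Einstein. If it is Einstein, take $\pi=0$. Otherwise take $\lambda$ from Lemma~\ref{keylem}, extend all tensors complex multilinearly to $\fg^\CC$, and put
\[
Q=\ro-\lambda,\qquad q(X,Y)=\la QX,Y\ra.
\]
The lemma gives $Q\ro=-\lambda Q$ and, on taking adjoints, $Q\circ\W(X,Y)=0$. Applying $Q$ to \eqref{weyl} therefore yields
\[
Q\,\R(X,Y)Z=q(Y,Z)\,QX-q(X,Z)\,QY.
\]
Since $q$ is invariant, $\ker Q$ is an ideal, and $q$ descends to a non-degenerate invariant form on the complex Lie algebra $\fq=\fg^\CC/\ker Q$. In $\fq$ the last equation becomes
\begin{equation}\label{const}
-\tfrac14[[X,Y],Z]=q(Y,Z)X-q(X,Z)Y.
\end{equation}
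The right-hand sides, viewed as linear maps of $Z$, span $\so(\fq,q)\simeq\so_d\CC$, where $d=\dim\fq$. So $\ad:\fq\to\so(\fq,q)$ is surjective, even when restricted to $[\fq,\fq]$. Hence $\so_d\CC$ is perfect and has dimension at most $d$, which leaves $d=0$, $1$ or $3$.

If $d=3$, then $\fq\simeq\so_3\CC\simeq\fsl_2\CC$, and the trace of \eqref{const} over $X$ gives
\[
q(Y,Z)=-\tfrac18K_\fq(Y,Z)=-\tfrac12\tr(YZ).
\]
If $d=1$, we embed $\fq$ in $\fsl_2\CC$ by sending a $q$-unit vector to $\diag(\mathrm i,-\mathrm i)$, and again $q(Y,Z)=-\frac12\tr(YZ)$. For $d=0$ this is trivial. In each case the composition $\pi:\fg\to\fg^\CC\to\fq\to\fsl_2\CC$ satisfies \eqref{crit2}.
\end{proof}

\subsection{The Bach tensor}
The Bach tensor is needed only for part (1a) of Theorem~\ref{FLtheo}. Since $\ro$ is parallel, it is given by $\B(Y,Z)=\tr(X\mapsto\ro\,\W(X,Y)Z)$. Writing it in terms of $\ro$ also gives a quick proof of \cite[Theorem 1.2]{FL}.

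\begin{proposition}\label{bach}
The Bach tensor of a metric Lie algebra is $\B=n\ro^2-\tr(\ro^2)$, so it vanishes if and only if $\ro^2$ is a scalar. This happens precisely in the following cases:
\begin{enumerate}
\item $\fg$ is Einstein;
\item $\Ric^2=0$;
\item $\Ric$ is diagonalisable over $\CC$ with two eigenvalues $\nu\neq0$ and $-\frac{n-k-1}{k-1}\nu$, where $k$ is the multiplicity of $\nu$ and $1<k<n$.
\end{enumerate}
In case {\rm(3)} the eigenspaces are non-degenerate and $\dim\ker\Ric\le1$.
\end{proposition}

\begin{proof}
Apply $\ro$ to \eqref{weyl} and take the trace over $X$. Since $\ro\,\R(X,Y)Z=\R(X,Y)\ro Z$, we get $\Ric\circ\ro=\B+\tr(\ro^2)+\J\ro-2\ro^2$, and \eqref{schouten} gives the formula.

Nilpotent maps are trace-free, so $\ro^2=0$ is equivalent to $\Ric^2=0$ by \eqref{schouten}. Next, $\ro^2$ is a nonzero scalar if and only if $\ro$ is diagonalisable over $\CC$ with eigenvalues $a\ne0$ and $-a$, of multiplicities $k\ge2$ and $n-k\geq 0$. As $\ro$ and $\Ric$ determine each other through \eqref{schouten}, this means that $\Ric$ is diagonalisable with eigenvalues $2(k-1)a$ and $-2(n-k-1)a$ of these multiplicities. This is case (1) if $k=n$ and case (3) otherwise. The eigenspaces are mutually orthogonal and hence non-degenerate, and the second eigenvalue vanishes only if $n-k=1$.
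\end{proof}

\section{Simple Lie algebras}\label{simplesec}

\begin{proof}[{\bf Proof of Theorem~\ref{FLtheo}(1)}]
Any invariant metric is obtained from $K$ by an endomorphism that commutes with $\ad(\fg)$. By Schur's lemma, these endomorphisms are the real scalars if $\fg^\CC$ is simple, and then $\fg$ is Einstein. Otherwise $\fg$ is a complex simple Lie algebra, they are the complex scalars, and $K=2\re K_c$. The invariant metrics are then the forms $\re(K_c/z)$ with $0\ne z\in\CC$. They are neutral, since multiplication by $\mathrm i$ reverses their sign.

For such a metric $\Ric$ is multiplication by $-z/2$. By \eqref{schouten}, $\ro$ is multiplication by $a+\mathrm ib$, where $a,b\in\RR$ satisfy $-z/2=2(n-1)a+\mathrm i(n-2)b$. By Proposition~\ref{bach} the metric is Bach flat if and only if $ab=0$, that is, $z$ is real or imaginary. This proves (a).

The metric is Einstein exactly when $z$ is real. If $z$ is not real, a homomorphism $\pi$ satisfying \eqref{criteq} is nonzero and hence injective. As $n\ge6$, it is an isomorphism onto $\fsl_2\CC$. Any such isomorphism is complex linear or antilinear, so $4\tau$ equals $K_c$ or $\overline{K_c}$, and \eqref{criteq} becomes
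\[
\kappa\la.,.\ra=K-8\tau=\mp2\mathrm i\im K_c.
\]
This can be solved for $\kappa$ if and only if the metric is a multiple of $\im K_c$. In that case $\fn\ne\{0\}$ by Lemma~\ref{keylem}, so $\fn=\fg$ by simplicity, and $\W=0$. This proves (b).
\end{proof}

\section{Null ideals and double extensions}\label{desec}

We use two standard facts. First, an ideal $\fri$ commutes with the ideal $\fri^\perp$, since $\la[\fri,\fri^\perp],\fg\ra=\la\fri,[\fri^\perp,\fg]\ra=0$. In particular, null ideals are abelian. Secondly, an ideal that acts by nilpotent maps in some representation acts trivially on the composition factors, by Engel's theorem. It therefore lies in the kernel of the trace form of that representation.

\begin{proof}[{\bf Proof of Theorem~\ref{nulltheo}}]
Let $\fri\ne\{0\}$ be a null ideal and assume \eqref{criteq}. For $Z\in\fri$ we have $\ad_Z^2=0$, so $K(\fri,\fg)=0$. Then \eqref{criteq} gives $\tau(Z,Z)=0$, that is, $\pi(Z)^2=0$, so $\tau(\fri,\fg)=0$ as well. Since $\la\fri,\fg\ra\neq0$, it follows that $\kappa=0$. Thus $\fg$ is conformally Einstein if and only if there is a $\pi$ with
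\begin{equation}\label{crit3}
K=2(n-2)\tau.
\end{equation}

Let $\fg$ be solvable. By Lie's theorem $\pi$ is triangular in some basis, with diagonal $(\alpha,-\alpha)$, so \eqref{crit3} gives $K=4(n-2)\,\alpha\otimes\alpha$, which has rank at most one. Conversely, if $K$ has rank at most one, it has this form for some real linear map $\alpha:\fg\to\CC$. Then $\ker\alpha=\ker K$ is an ideal of codimension at most one, so $\pi=\diag(\alpha,-\alpha)$ is a homomorphism, and it satisfies \eqref{crit3}.

Now let $\fg$ be nonsolvable and assume \eqref{crit3}. The kernel of $\pi$ lies in that of $K$, and hence in $\fr$ by Cartan's criterion. As $\tau$ is real, $\pi(\fg)$ is null for the non-degenerate form $\im\tr(AB)$ on the real $6$-dimensional space $\fsl_2\CC$. Hence
\[
3\le\dim\fg/\fr\le\dim\pi(\fg)\le3.
\]
So $\ker\pi=\fr$, and $\fg/\fr$ is $\fsl_2\RR$ or $\so(3)$. Both of these embed in $\fsl_2\CC$, and each embedding complexifies to an isomorphism and thus has trace form $\frac14K_{\fg/\fr}$. With \eqref{crit3} this gives both directions of (2).
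\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{FLtheo}(2)}]
The algebra $\fg$ has the null ideal $\fs^*$ and the simple quotient $\fs$. So $\fs$ is a quotient of $\fg/\fr$, which is $\fsl_2\RR$ or $\so(3)$ by Theorem~\ref{nulltheo}.
\end{proof}

\begin{example}
Both possibilities occur. Let $\fs$ be $\fsl_2\RR$ or $\so(3)$, and let $\fg$ be the double extension of an abelian $\fh$ by a representation $\delta:\fs\to\so(\fh)$ with trace form $mK_\fs$. The radical $\fs^*\oplus\fh$ is nilpotent and $K$ is the pull-back of $(m+2)K_\fs$. So $\fg$ is conformally Einstein if and only if $\dim\fh=2m$. The irreducible representations of dimensions $3$ and $5$ have $m=1$ and $m=5$, so we may take for $\fh$ the sum of five copies of the former and one copy of the latter. The resulting algebra has dimension $26$. It is indecomposable, being perfect with a simple Levi factor.\footnote{The data in \cite[Example 5.1]{FL}, which are stated there not to be conformally Einstein, also satisfy $\dim\fh=2m$. This does not conflict with our result, because the map $\delta=\frac{\sqrt6}{2}\,\mathrm{Id}_{\so(3)}$ used there is not a Lie algebra homomorphism.}
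\end{example}

\section{The oscillator algebras and metrics of index at most two}\label{oscsec}

The first lemma is a weak form of a structure result in \cite{KO}.

\begin{lemma}\label{KOlem}
Let $\fg$ be indecomposable and not simple. Then it has a nonzero null ideal $\fri$ such that $E=\fri^\perp/\fri$ is abelian.
\end{lemma}

\begin{proof}
Let $\fri$ be a maximal null ideal. Then $\fg$ acts on the metric Lie algebra $E$ by skew derivations, and by maximality every invariant subspace $\fa\subset E$ satisfies $\fa\cap\fa^\perp=\{0\}$. So $E=\fa\oplus\fa^\perp$ as a sum of ideals, and $\fa$ is central if it is abelian. It follows that the orthogonal complement $\fk$ of the centre of $E$ is semisimple, for otherwise the last nonzero term in the derived series of its radical would be invariant and abelian.

As $\fri$ is central in $\fri^\perp$, Levi's theorem shows that the preimage of $\fk$ in $\fri^\perp$ is isomorphic to $\fri\oplus\fk$. Its derived algebra is thus an ideal of $\fg$ isomorphic to $\fk$. A simple summand of it would be an ideal of $\fg$ that is not null, hence non-degenerate, hence equal to $\fg$. Therefore $\fk=\{0\}$ and $E$ is abelian. Finally $\fri\ne\{0\}$, because an abelian $\fg$ is decomposable.
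\end{proof}

\begin{lemma}\label{osclem}
A metric Lie algebra that has a one-dimensional null ideal $\RR Z$ with $[Z^\perp,Z^\perp]\subset\RR Z$ is an oscillator algebra.
\end{lemma}

\begin{proof}
The map $\ad_Z$ is skew and has rank at most one, so it is zero. Choose a null vector $S$ with $\la Z,S\ra=1$. The skew map $\Phi=\ad_S$ annihilates $Z$ and $S$ and so preserves $\{Z,S\}^\perp$. For $X,Y$ in this space, $[X,Y]=\la[X,Y],S\ra Z=\la\Phi X,Y\ra Z$. These are the brackets \eqref{osc}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{FLtheo}(3) and (4)}]
In an oscillator algebra, $\RR Z$ is a null ideal and $Z^\perp$ is a nilpotent ideal of codimension one. So the algebra is solvable, $K$ has rank at most one, and it is conformally Einstein by Theorem~\ref{nulltheo}. In all remaining statements $\fg$ is indecomposable, and its index, the maximal dimension of a null subspace, is at most two.

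First let $\fg$ be simple. By part (1), complex simple algebras have index at least three. So the metric is a multiple of $K$ and is Einstein, which gives (3). For (4) we show that the signature $(2,n-2)$ with $n\ge4$ does not occur. If it did, both summands of a Cartan decomposition $\fg=\fk\oplus\fp$ would be nonzero and one of them would have dimension two. Since $\fg$ is simple, the compact algebra $\fk$ acts faithfully and irreducibly on $\fp$. If $\dim\fk=2$, then $\fk$ is abelian and irreducibility gives $\dim\fp\le2$. So $\dim\fp\le2$ in either case, and $\fk\subset\so(\fp)$ gives $n\le3$.

Now let $\fg$ be nonsimple. It suffices to show that $\fg$ is an oscillator algebra if it is Lorentzian, or $4$-dimensional, or conformally Einstein. Take $\fri$ and $E$ from Lemma~\ref{KOlem}. If $\dim\fri=1$, which is automatic in the Lorentzian case, Lemma~\ref{osclem} applies. So let $\dim\fri=2$. Then $E$ is definite, the $2$-dimensional Lie algebra $\fl=\fg/\fri^\perp$ acts on it by skew maps, and $\fg$ is solvable. We claim that $\fl$ has a one-dimensional ideal $\RR L$ with $\tr_E(L^2)=0$.
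\begin{itemize}
\item If $\fl$ is not abelian, it has a basis $A,L$ with $[A,L]=L$, and $\tr_E(L^2)=\tr_E([A,L]L)=0$.
\item If $\fl$ is abelian, $\fg$ acts trivially on $\fl$ and on $\fri\simeq\fl^*$, so $K$ is the pull-back of the trace form of $\fl$ on $E$. This form vanishes if $n=4$, as then $E=\{0\}$. If $\fg$ is conformally Einstein, it has rank at most one by Theorem~\ref{nulltheo}. In both cases we take $L\ne0$ in its kernel.
\end{itemize}
Since $E$ is definite, $L$ acts trivially on $E$. The preimage $\fm\subset\fg$ of $\RR L$ is therefore an ideal of codimension one with $[\fm,\fri^\perp]\subset\fri$. So the $3$-form $\la[.,.],.\ra$ vanishes on $\fm\times\fri^\perp\times\fri^\perp$. As $\fri^\perp$ has codimension one in $\fm$, the form vanishes on all of $\fm$, that is, $[\fm,\fm]\subset\fm^\perp$. Now Lemma~\ref{osclem} applies to the one-dimensional null ideal $\fm^\perp\subset\fri$.
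\end{proof}

\begin{remark}
The result on double extensions of Lorentzian oscillator algebras in \cite[Corollary 6.1]{FL} can be read off in the same way. Let $\fg$ be the double extension of $\osc_\Phi(0,\ell)$, $\Phi\ne0$, by $\RR$ and a skew derivation that annihilates $Z$ and induces $\Psi\in\so(\ell)$. On the plane spanned by $S$ and the generator of $\RR$, the matrix of $K$ is the Gram matrix of $\Phi$ and $\Psi$ for the definite trace form of $\so(\ell)$. Since $\fg$ is solvable, it can be conformally Einstein only if $\Psi$ is a multiple of $\Phi$.
\end{remark}

\end{document}
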